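\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\de}{\partial}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ve}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of the rigidity of dimension estimate]{An elementary proof of the rigidity of dimension estimate for holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
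Chu, Deng, Hao and Li found how many holomorphic functions of polynomial growth force a K\"ahler manifold with non-negative bisectional curvature to be isometric to $\C^{n}$, and how many force maximal volume growth. We prove both theorems directly from the second variation formula. The first comes from the maximum principle for a single holomorphic $n$-form, and the second from the sub-mean value inequality. No splitting theorem, heat flow or Gromov-Hausdorff limit enters these two proofs. The method also extends the first theorem to non-negative holomorphic sectional curvature.
\end{abstract}

\maketitle

\section{Introduction}

A complete non-compact Riemann surface of positive curvature is biholomorphic to $\C$. Yau's uniformization conjecture is the analogous statement in higher dimensions, for positive holomorphic bisectional curvature. Attempts to construct the coordinates of such a biholomorphism (see for instance Mok \cite{Mok84}) lead to the following spaces.

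\begin{definition}
Let $(M,\omega)$ be a complete connected K\"ahler manifold of dimension $n$, and let $r$ be the distance from a point $p\in M$. We write $\O_{d}(M)$ for the space of holomorphic functions $f$ with $|f|\leq C_{f}(1+r)^{d}$. It does not depend on $p$. We say that $M$ has maximal volume growth if $\inf_{R>0}R^{-2n}\vol(B_{R}(p))>0$.
\end{definition}

If the bisectional curvature is non-negative and $d\geq1$ is an integer, then $\dim\O_{d}(M)\leq\binom{n+d}{d}$, with equality only for the flat $\C^{n}$. This was proved by Ni \cite{Ni04} for maximal volume growth and by Chen-Fu-Yin-Zhu \cite{CFYZ06} in general. Liu \cite{Liu16a} derived it from his three circle theorem, which needs only non-negative holomorphic sectional curvature. Chu-Deng-Hao-Li \cite{CDHL} then determined two optimal thresholds below the Euclidean value:
\[
N_{2}=\binom{n+d}{d}-\binom{n+d-2}{d-1},\qquad N_{3}=\binom{n-1+d}{d}.
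\]
The purpose of this paper is to give elementary proofs of their theorems.

\subsection{First rigidity}

\begin{theorem}[First Rigidity, {\cite[Theorem 1.6]{CDHL}}]\label{first}
Let $(M^{n},\omega)$ be a complete K\"ahler manifold whose holomorphic bisectional curvature is non-negative. If $\dim\O_{d}(M)>N_{2}$ for some integer $d\geq1$, then $(M,\omega)$ is biholomorphically isometric to the flat $\C^{n}$.
\end{theorem}

We know of two earlier proofs. In \cite{CDHL}, Euclidean factors are split off the universal cover one at a time by the splitting theorem of \cite{CFYZ06}, which rests on heat equation methods. The deck transformations are then put in normal form and excluded. Shi \cite[Theorem 2.8]{Shi25} reduced the theorem to a count of monomials by invoking Liu's structure theory for the ring of polynomial growth functions \cite{Liu16c,Liu19}, which rests on Gromov-Hausdorff convergence.

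The proof below uses neither input. For each point $p$, linear algebra gives $f_{1},\ldots,f_{n}\in\O_{d}(M)$ such that
\[
\sigma=f_{1}\,\de f_{1}\wedge\cdots\wedge\de f_{n}
\]
is non-zero and vanishes at $p$ to the same order as it grows at infinity. By the maximum principle, the directions at $p$ in which $\sigma$ is largest are null for the Ricci tensor. But the leading term of $f_{1}$ can be made to vanish on any given hyperplane. So the null directions lie in no hyperplane, and $\Ric=0$ at $p$.

The closest earlier argument is Liu's treatment of the equality case in \cite{Liu16a}. There every $d$-jet is available, and he follows the maximum points of a function $z_{1}^{d}+\cdots$ into $p$. We borrow this idea and apply it to $\sigma$, so that it detects the Ricci tensor, whose null set is a linear space. Jacobians have been used as Ricci potentials before, for example in \cite{Mok84,Liu24}.

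\subsection{Second rigidity}

\begin{theorem}[{cf.\ \cite[Theorem 1.8]{CDHL}}]\label{volume}
Let $(M^{n},\omega)$ be a complete K\"ahler manifold whose holomorphic bisectional curvature is non-negative. If $\dim\O_{d}(M)>N_{3}$ for some integer $d\geq1$, then $M$ has maximal volume growth. In fact
\[
\vol(B_{R}(p))\geq\frac{1}{d^{n}}\cdot\frac{\pi^{n}R^{2n}}{n!}\quad\text{for all $p\in M$ and $R>0$}.
\]
\end{theorem}

\begin{theorem}[Second Rigidity, {\cite[Theorem 1.9]{CDHL}}]\label{second}
Under the assumptions of Theorem \ref{volume}, $M$ is biholomorphic to $\C^{n}$.
\end{theorem}

In \cite{CDHL}, maximal volume growth is obtained by refining Liu's analysis \cite{Liu16b} of collapsed limits in Cheeger-Colding theory. We keep the ball fixed and let the degree tend to infinity, applying the local Bergman kernel estimate of Berman \cite{Berman04} to the weight $e^{-kr^{2}}$. This bounds the growth of $\dim\O_{k}(M)$ by the volume ratio of any ball. When maximal volume growth is assumed, Liu \cite{Liu24} has proved the corresponding asymptotic equality using tangent cones. A bound without the volume factor, valid for $\Ric\geq0$, is due to Wang \cite{Wang26}.

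Theorem \ref{second} follows from Theorem \ref{volume} and the next result, exactly as in \cite{CDHL}. We do not reprove this result, and we use it nowhere else.

\begin{theorem}[Liu \cite{Liu19}, Lee-Tam \cite{LT20}]\label{uniformization}
A complete non-compact K\"ahler manifold of dimension $n$ with non-negative holomorphic bisectional curvature and maximal volume growth is biholomorphic to $\C^{n}$.
\end{theorem}

Section \ref{prelim} proves the known facts that we need. Theorem \ref{first} is proved in Section \ref{first section}, and Theorems \ref{volume} and \ref{second} in Section \ref{second section}. Section \ref{questions} is a supplement which answers \cite[Question 6.1]{CDHL}.

\section{Preliminaries}\label{prelim}

Since $N_{2},N_{3}\geq1$, the manifolds in question carry non-constant holomorphic functions. So from now on $M$ is complete, connected and non-compact. Until Section \ref{questions} its bisectional curvature is non-negative. In particular $\Ric\geq0$ and $H\geq0$, where $H(v)$ is the sectional curvature of the plane spanned by $v$ and $Jv$.

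For a real tangent vector $v$, put
\[
Lu(v)=\nabla^{2}u(v,v)+\nabla^{2}u(Jv,Jv)=4u_{i\ov{j}}v^{i}\ov{v^{j}}.
\]
Let $f$ be a holomorphic function and $\sigma$ a holomorphic $n$-form. Since $R_{i\ov{j}}=-(\log\det g)_{i\ov{j}}$, away from their zeros we have
\begin{equation}\label{PL}
L\log|f|(v)=0,\qquad L\log|\sigma|(v)=\Ric(v,v).
\end{equation}

\subsection{Second variation}

We treat the cut locus by the usual support functions. Let $\gamma:[0,1]\to M$ be a minimal geodesic from $p$ to $x$. For small $w\in T_{x}M$, let $W$ be the parallel field along $\gamma$ with $W(1)=w$, and set
\begin{equation}\label{psi}
\psi(\exp_{x}w)=\int_{0}^{1}\big|\de_{t}\exp_{\gamma(t)}(tW(t))\big|^{2}dt.
\end{equation}
This is the energy of a path from $p$ to $\exp_{x}w$. Thus $\psi$ is smooth near $x$, and $\psi\geq r^{2}$ with equality at $x$. The first and second variation formulas give, at $x$,
\begin{equation}\label{variation}
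\nabla\psi=2\gamma'(1),\qquad
\nabla^{2}\psi(w,w)=2|w|^{2}-2\int_{0}^{1}t^{2}\,\Rm(W,\gamma',\gamma',W)\,dt.
\end{equation}
If $x\neq p$, we call the unit vector $v=\gamma'(1)/r(x)$ a \emph{radial vector} at $x$. The next lemma is a form of the Hessian comparison of Li-Wang \cite{LW05}.

\begin{lemma}\label{touch}
Let $u$ be smooth near $x\neq p$, and let $\varphi\in C^{\infty}(\R)$ satisfy $\varphi'(s)>0$ at $s=\log r(x)$. If $u-\varphi(\log r)$ has a local maximum at $x$, then for $\gamma$ and $v$ as above,
\[
Lu(v)+\varphi'(s)\int_{0}^{1}t^{2}H(\gamma')\,dt\leq\frac{\varphi''(s)}{r(x)^{2}}.
\]
\end{lemma}

\begin{proof}
Put $\tau=\frac12\log\psi$. By \eqref{variation}, at $x$ we have $\nabla\tau=v/r$ and
\[
L\tau(v)=\frac{L\psi(v)-4}{2r^{2}}=-\int_{0}^{1}t^{2}H(\gamma')\,dt.
\]
As $\tau\geq\log r$ with equality at $x$, the smooth function $u-\varphi(\tau)$ also has a local maximum at $x$. Hence $Lu(v)\leq\varphi'(s)L\tau(v)+\varphi''(s)/r^{2}$.
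\end{proof}

\subsection{Three circle theorem}

\begin{lemma}[Liu \cite{Liu16a}]\label{three circle}
Let $\sigma\not\equiv0$ be a holomorphic function or a holomorphic $n$-form on $M$. Let $a>0$ and $\mu(R)=R^{-a}\max_{r=R}|\sigma|$.
\begin{enumerate}
\item[(i)] If $|\sigma|=O(r^{a})$ at infinity, then $\mu$ is non-increasing.
\item[(ii)] If $|\sigma|=O(r^{a})$ at $p$, then $\mu$ is non-decreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{PL} and Lemma \ref{touch}, the function $h=\log|\sigma|-\varphi(\log r)$ has no finite local maximum where $\varphi'>0>\varphi''$. Fix $R>0$. For (i), take $\varphi(s)=(a+\ve)s-\ve e^{-s}$. Then $h\to-\infty$ at infinity, so its maximum over $\{r\geq R\}$ is attained on $\{r=R\}$. For (ii), take $\varphi(s)=(a-\ve)s-\ve e^{s}$ with $\ve(1+R)<a$. Then $h\to-\infty$ at $p$, so its maximum over $\{0<r\leq R\}$ is attained on $\{r=R\}$. In both cases let $\ve\downarrow0$.
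\end{proof}

\begin{corollary}\label{order}
If $0\neq f\in\O_{d}(M)$ and $d\geq1$, then $\ord_{x}f\leq d$ for every $x\in M$, and $|\de f|=O(r^{d-1})$ at infinity.
\end{corollary}

\begin{proof}
Use Lemma \ref{three circle} with base point $x$. If $\ord_{x}f>d$, then $\mu(0^{+})=0$ for $a=d$, and (i) forces $f\equiv0$. Next, (ii) for $f-f(x)$ and $a=1$ gives $|\de f(w)|\leq2R^{-1}\sup_{B_{R}(x)}|f|$ for all unit vectors $w\in T_{x}M$. Take $R=r(x)$.
\end{proof}

\subsection{Counting jets}

The following is the Poincar\'e-Siegel argument at a generic point.

\begin{lemma}\label{rank}
Let $V$ be a vector space of holomorphic functions on a connected complex manifold, whose non-zero elements vanish to order at most $d$ at every point. If $k=\max_{x}\dim\{\de f(x):f\in V\}$, then $\dim V\leq\binom{k+d}{d}$.
\end{lemma}

\begin{proof}
Choose $f_{1},\ldots,f_{k}\in V$ with independent differentials at some $x$, and complete $z_{i}=f_{i}-f_{i}(x)$ to coordinates on a polydisc around $x$. By the maximality of $k$, every $f\in V$ depends only on $z_{1},\ldots,z_{k}$ there. The Taylor polynomial of order $d$ at $x$ therefore embeds $V$ into the polynomials of degree at most $d$ in $k$ variables.
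\end{proof}

\section{First rigidity}\label{first section}

Assume $\dim\O_{d}(M)>N_{2}$. Fix any $p\in M$ and let
\[
V=\{f\in\O_{d}(M):\ord_{p}f\geq d\}.
\]
We start from the same count as \cite{CDHL}. The space $V$ is defined by $\binom{n+d-1}{d-1}$ linear conditions, and $N_{2}=\binom{n+d-1}{d-1}+\binom{n+d-2}{d}$. Hence
\begin{equation}\label{count}
\dim V>\binom{n+d-2}{d}.
\end{equation}
The right-hand side is the dimension of the space of homogeneous polynomials of degree $d$ in $n-1$ variables.

Choose holomorphic coordinates $z$ centered at $p$, and use them to identify $T_{p}M$ with $\C^{n}$. For $f\in V$, let $P_{f}$ be the term of degree $d$ in its Taylor series. By Corollary \ref{order}, the map $f\mapsto P_{f}$ is injective.

\subsection{A holomorphic $n$-form}

\begin{lemma}\label{form}
Let $E\subset T_{p}M$ be a complex hyperplane and $a=d+n(d-1)$. There are $f_{1},\ldots,f_{n}\in V$ such that $\sigma=f_{1}\,\de f_{1}\wedge\cdots\wedge\de f_{n}$ satisfies $|\sigma|\leq Cr^{a}$ on $M$ and
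\begin{equation}\label{expansion}
\sigma=\big(Q(z)+O(|z|^{a+1})\big)\,dz_{1}\wedge\cdots\wedge dz_{n}\quad\text{near $p$},
\end{equation}
where $Q$ is a non-zero homogeneous polynomial of degree $a$ vanishing on $E$.
\end{lemma}

\begin{proof}
We write $P_{i}=P_{f_{i}}$. By \eqref{count}, there is $0\neq f_{1}\in V$ with $P_{1}|_{E}=0$. A non-zero polynomial of degree $d$ vanishes to order at most $d$ everywhere, so Lemma \ref{rank} applies to the space $\{P_{f}/P_{1}:f\in V\}$ on $\{P_{1}\neq0\}\subset\C^{n}$. With \eqref{count}, it gives $k\geq n-1$. So there are $f_{2},\ldots,f_{n}\in V$ such that $\de(P_{2}/P_{1}),\ldots,\de(P_{n}/P_{1})$ are independent at some point of $\{P_{1}\neq0\}$. These differentials annihilate the Euler field $\sum z_{j}\de/\de z_{j}$, while $\de P_{1}$ does not. Hence $\de P_{1},\ldots,\de P_{n}$ are independent at that point, and \eqref{expansion} holds with
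\[
Q=P_{1}\det(\de P_{i}/\de z_{j})\not\equiv0.
\]
The bound $|\sigma|\leq Cr^{a}$ follows from \eqref{expansion} near $p$, and from Corollary \ref{order} at infinity.
\end{proof}

\subsection{Proof of Theorem \ref{first}}\label{first proof}

\begin{proof}
There are two steps.

\medskip
\noindent{\bf Step 1.} $M$ is flat.
\medskip

Suppose that $\Ric\neq0$ at some point $p$. Since $\Ric$ is non-negative and $J$-invariant, $\{w\in T_{p}M:\Ric(w,w)=0\}$ is a proper complex subspace. Choose a complex hyperplane $E$ containing it, and take $\sigma$ from Lemma \ref{form}.

Both parts of Lemma \ref{three circle} apply, so $R^{-a}\max_{r=R}|\sigma|$ is a constant $c>0$. Thus $\log|\sigma|-a\log r$ attains its global maximum $\log c$ at points $x_{j}$ with $r(x_{j})=1/j$. Let $v_{j}$ be a radial vector at $x_{j}$. Lemma \ref{touch} with $\varphi(s)=as$ and \eqref{PL} give
\[
\Ric(v_{j},v_{j})\leq0.
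\]
Along a subsequence, $v_{j}$ converges to a unit vector $w\in T_{p}M$, and then $jz(x_{j})\to w$. In the limit $\Ric(w,w)=0$, so $w\in E$ and $Q(w)=0$. Now \eqref{expansion} gives $c=j^{a}|\sigma(x_{j})|\to0$, a contradiction.

Therefore $\Ric\equiv0$. The Ricci curvature is a sum of non-negative bisectional curvatures, one of which is $H$. So $H\equiv0$, and $M$ is flat.

\medskip
\noindent{\bf Step 2.} $M$ is simply-connected.
\medskip

By Step 1, there is a holomorphic Riemannian covering $\pi:\C^{n}\to M$ with $\pi(0)=p$. Suppose that $\pi(b)=p$ for some $b\neq0$. For $f\in V$, the lift $F=f\circ\pi$ satisfies $|F(z)|\leq C(1+|z|)^{d}$ and vanishes to order at least $d$ at $0$ and at $b$. By Liouville's theorem, $F$ is a homogeneous polynomial of degree $d$. The term of degree $d-1$ in $F(b+z)$ is $\sum b_{j}\de F/\de z_{j}$, and it must vanish. So $V$ embeds into the homogeneous polynomials of degree $d$ on $\C^{n}/\C b$, contradicting \eqref{count}. Hence $\pi$ has one sheet and is a biholomorphic isometry.
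\end{proof}

\section{Maximal volume growth and second rigidity}\label{second section}

\subsection{Dimension and volume}

\begin{proposition}\label{bergman}
For every $p\in M$ and $R>0$,
\[
\limsup_{k\to\infty}\frac{\dim\O_{k}(M)}{k^{n}}\leq\frac{\vol(\{r\leq R\})}{\pi^{n}R^{2n}}.
\]
\end{proposition}

\begin{proof}
Rescale the metric so that $R=1$, and let $B=\{r\leq1\}$. The space $\O_{k}(M)$ is finite-dimensional by Corollary \ref{order}. Give it the norm $\|f\|^{2}=\int_{B_{2}(p)}|f|^{2}e^{-kr^{2}}$, choose an orthonormal basis $\{e_{i}\}$, and put $K_{k}=\sum|e_{i}|^{2}e^{-kr^{2}}$. Then
\[
\dim\O_{k}(M)=\int_{B_{2}(p)}K_{k},\qquad K_{k}(x)=\max_{\|f\|=1}|f(x)|^{2}e^{-kr(x)^{2}}.
\]

\medskip
\noindent{\bf Step 1.} $\limsup_{k\to\infty}k^{-n}\max_{B}K_{k}\leq\pi^{-n}$.
\medskip

Fix $\ve\in(0,1)$. For $x\in B$, take $\psi$ as in \eqref{psi}. Tracing \eqref{variation} gives $\Delta\psi(x)\leq4n$. Choose holomorphic coordinates $z$ centered at $x$ in which the metric is Euclidean at $x$. As the metric is K\"ahler, $\Delta\psi(x)$ equals the Euclidean Laplacian of $\psi$ at $z=0$. Let $A_{s}$ denote the average over the Euclidean sphere $|z|=s$. By Taylor's formula, there is $\delta>0$ such that
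\[
A_{s}(r^{2})\leq A_{s}(\psi)=r(x)^{2}+\frac{\Delta\psi(x)}{4n}s^{2}+O(s^{3})\leq r(x)^{2}+(1+\ve)s^{2}
\]
for $s<\delta$. Shrink $\delta$ so that $\{|z|<\delta\}\subset B_{2}(p)$, and so that on this set the volume form is at least $1-\ve$ times the Lebesgue measure $d\lambda$.

One $\delta$ serves for all $x\in B$. Indeed, the coordinates can be obtained from finitely many charts by uniformly bounded affine changes. Also, the integral in \eqref{psi} is a smooth function of $(\gamma'(0),W(0))\in T_{p}M\times T_{p}M$, and $|\gamma'(0)|\leq1$. So the functions $\psi$ have uniform $C^{3}$ bounds on balls of a uniform radius.

Since $\log|f|^{2}$ is subharmonic in $z$, Jensen's inequality gives
\[
A_{s}\big(|f|^{2}e^{-kr^{2}}\big)\geq\exp A_{s}\big(\log|f|^{2}-kr^{2}\big)
\geq|f(x)|^{2}e^{-kr(x)^{2}}e^{-k(1+\ve)s^{2}}.
\]
Integrating in polar coordinates and maximizing over $\|f\|=1$, we get
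\[
1\geq(1-\ve)K_{k}(x)\int_{|z|<\delta}e^{-k(1+\ve)|z|^{2}}d\lambda.
\]
The integral is asymptotic to $\pi^{n}k^{-n}(1+\ve)^{-n}$. Let $k\to\infty$ and then $\ve\to0$.

\medskip
\noindent{\bf Step 2.} The complement of $B$ is negligible.
\medskip

By Lemma \ref{three circle} (i), every $f\in\O_{k}(M)$ satisfies $|f|\leq r^{k}\max_{r=1}|f|$ outside $B$. So $K_{k}\leq(r^{2}e^{1-r^{2}})^{k}\max_{B}K_{k}$ there, and
\[
\dim\O_{k}(M)\leq\Big(\vol(B)+\int_{1<r<2}(r^{2}e^{1-r^{2}})^{k}\Big)\max_{B}K_{k}.
\]
The last integral tends to zero because $r^{2}e^{1-r^{2}}<1$ for $r>1$. Now apply Step 1.
\end{proof}

\subsection{Proof of Theorems \ref{volume} and \ref{second}}

\begin{proof}
Since $\dim\O_{d}(M)>\binom{n-1+d}{d}$, Corollary \ref{order} and Lemma \ref{rank} give $f_{1},\ldots,f_{n}\in\O_{d}(M)$ which are local coordinates near some point. The monomials of degree at most $m$ in these functions are linearly independent and lie in $\O_{md}(M)$. Hence $\dim\O_{md}(M)\geq m^{n}/n!$, and Proposition \ref{bergman} yields
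\[
\vol(\{r\leq R\})\geq\frac{\pi^{n}R^{2n}}{n!\,d^{n}}\quad\text{for all $R>0$}.
\]
Exhausting an open ball by closed balls proves Theorem \ref{volume}. Theorem \ref{second} then follows from Theorem \ref{uniformization}.
\end{proof}

\section{Further questions}\label{questions}

In \cite[Section 6]{CDHL} it is asked whether the three theorems hold when only $H\geq0$ is assumed. For functions, the results of Section \ref{prelim} use nothing more. Our proof of Theorem \ref{volume} needs $\Ric\geq0$ in addition, and we do not know how to remove this. For Theorem \ref{first} the answer is yes.

\begin{theorem}\label{HSC}
Theorem \ref{first} remains true if only the holomorphic sectional curvature is assumed to be non-negative.
\end{theorem}

The missing sign of the Ricci curvature is recovered at the zeros of $H$, by Berger's classical device of expanding $H$ at an extremum.

\begin{lemma}\label{berger}
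If $H\geq0$ and $H(v)=0$, then $\Ric(v,v)\geq0$, with equality only if $\Rm(v,\cdot,\cdot,\cdot)=0$.
\end{lemma}

\begin{proof}
Let $\xi$ be the $(1,0)$-part of $v$, and $\eta$ any $(1,0)$-vector. The function $R(\xi+t\eta,\ov{\xi+t\eta},\xi+t\eta,\ov{\xi+t\eta})$ of $t\in\C$ has its minimum $0$ at $t=0$. So its quadratic part
\[
4|t|^{2}R(\xi,\ov{\xi},\eta,\ov{\eta})+2\,\mathrm{Re}\big(t^{2}R(\eta,\ov{\xi},\eta,\ov{\xi})\big)
\]
is non-negative. Averaging over $\arg t$ gives $R(\xi,\ov{\xi},\eta,\ov{\eta})\geq0$, and tracing gives $\Ric(v,v)\geq0$. If equality holds, then for every $\eta$ the quadratic part has mean zero, and so vanishes. The cubic part $4|t|^{2}\mathrm{Re}\big(tR(\eta,\ov{\xi},\eta,\ov{\eta})\big)$ is odd, so it must vanish too. Polarizing in $\eta$ gives $R(\cdot,\ov{\xi},\cdot,\cdot)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HSC}]
Lemma \ref{form} and Step 2 of Subsection \ref{first proof} are unchanged, so it is enough to prove flatness. Suppose $\Rm\neq0$ at $p$. Choose a complex hyperplane $E$ containing $\{w\in T_{p}M:\Rm(w,\cdot,\cdot,\cdot)=0\}$, and take $f_{i},P_{i},\sigma,Q,a$ from Lemma \ref{form} and its proof.

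\medskip
\noindent{\bf Step 1.} A set on which the radial Ricci curvature is non-negative.
\medskip

The $P_{i}$ are algebraically independent, so the homogeneous polynomials of degree $m$ in them form a space of dimension $\binom{m+n-1}{n-1}$. The homogeneous polynomials of degree $b=md$ in $z$, modulo multiples of $Q$, form a space of dimension $O(m^{n-2})$. Thus for large $m$, some homogeneous polynomial $F$ of degree $m$ in the $f_{i}$ has as its Taylor term of degree $b$ a non-zero multiple of $Q$. By Lemma \ref{three circle}, we may normalize $F$ so that $|F|\leq r^{b}$ and the set
\[
Z=\{x\neq p:|F(x)|=r(x)^{b}\}
\]
meets every sphere $\{r=R\}$. Let $v$ be any radial vector at a point of $Z$. Lemma \ref{touch}, applied to $\log|F|-b\log r$, gives $H(v)=0$. So $\Ric(v,v)\geq0$ by Lemma \ref{berger}.

Suppose that points of $Z$ tend to $p$ and that radial vectors at them tend to $w$. Then $H(w)=0$, and the leading term of $F$ has modulus $1$ at $w$. So $Q(w)\neq0$, hence $w\notin E$, and $\Ric(w,w)>0$ by Lemma \ref{berger}. By compactness and \eqref{expansion}, there are $r_{0},c>0$ such that $\sigma\neq0$ and $\Ric(v,v)\geq c$ on $Z\cap\{r\leq r_{0}\}$.

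\medskip
\noindent{\bf Step 2.} The maximum principle on $Z$.
\medskip

Choose $\chi\in C^{\infty}(\R)$ with $\chi(s)=-s$ for $s\leq\log r_{0}-1$ and $\chi(s)=s-e^{-s}$ for $s\geq\log r_{0}$. By Step 1, we can fix $\ve>0$ so small that
\begin{equation}\label{strict}
\Ric(v,v)>\ve r^{-2}\chi''(\log r)\quad\text{for all radial vectors $v$ on $Z$}.
\end{equation}
The function $h=\log|\sigma|-a\log r-\ve\chi(\log r)$ tends to $-\infty$ at $p$ and at infinity, and it is finite somewhere on $Z$. For each integer $k\geq1$, let $x_{k}$ maximize $h+k\log(|F|/r^{b})$. The second term is non-positive, and the maximum is at least $\sup_{Z}h$. So the $x_{k}$ stay in a compact subset of $M\setminus\{p\}$, and $\log(|F|/r^{b})\geq-C/k$ at $x_{k}$. Along a subsequence, radial vectors $v_{k}$ at $x_{k}$ therefore converge to a radial vector at a point of $Z$. For large $k$, Lemma \ref{touch} with $u=\log|F^{k}\sigma|$ and $\varphi(s)=(a+kb)s+\ve\chi(s)$ gives
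\[
\Ric(v_{k},v_{k})\leq\ve\, r(x_{k})^{-2}\chi''(\log r(x_{k})).
\]
Letting $k\to\infty$ contradicts \eqref{strict}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Berman04} R. Berman, \emph{Bergman kernels and local holomorphic Morse inequalities}, Math. Z. \textbf{248} (2004), 325--344.

\bibitem{CFYZ06} B.-L. Chen, X.-Y. Fu, L. Yin and X.-P. Zhu, \emph{Sharp dimension estimates of holomorphic functions and rigidity}, Trans. Amer. Math. Soc. \textbf{358} (2006), 1435--1454.

\bibitem{CDHL} J. Chu, J. Deng, Z. Hao and J. Li, \emph{The rigidity of dimension estimate for holomorphic functions on K\"ahler manifolds}, arXiv:2510.14371.

\bibitem{LT20} M.-C. Lee and L.-F. Tam, \emph{Chern-Ricci flows on noncompact complex manifolds}, J. Differential Geom. \textbf{115} (2020), 529--564.

\bibitem{LW05} P. Li and J. Wang, \emph{Comparison theorem for K\"ahler manifolds and positivity of spectrum}, J. Differential Geom. \textbf{69} (2005), 43--74.

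\bibitem{Liu16a} G. Liu, \emph{Three-circle theorem and dimension estimate for holomorphic functions on K\"ahler manifolds}, Duke Math. J. \textbf{165} (2016), 2899--2919.

\bibitem{Liu16b} G. Liu, \emph{On the volume growth of K\"ahler manifolds with nonnegative bisectional curvature}, J. Differential Geom. \textbf{102} (2016), 485--500.

\bibitem{Liu16c} G. Liu, \emph{Gromov-Hausdorff limits of K\"ahler manifolds and the finite generation conjecture}, Ann. of Math. \textbf{184} (2016), 775--815.

\bibitem{Liu19} G. Liu, \emph{On Yau's uniformization conjecture}, Camb. J. Math. \textbf{7} (2019), 33--70.

\bibitem{Liu24} G. Liu, \emph{Complete K\"ahler manifolds with nonnegative Ricci curvature}, arXiv:2404.08537.

\bibitem{Mok84} N. Mok, \emph{An embedding theorem of complete K\"ahler manifolds of positive bisectional curvature onto affine algebraic varieties}, Bull. Soc. Math. France \textbf{112} (1984), 197--258.

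\bibitem{Ni04} L. Ni, \emph{A monotonicity formula on complete K\"ahler manifolds with nonnegative bisectional curvature}, J. Amer. Math. Soc. \textbf{17} (2004), 909--946.

\bibitem{Shi25} Y. Shi, \emph{Minimal degrees, volume growth, and curvature decay on complete K\"ahler manifolds}, arXiv:2511.01263.

\bibitem{Wang26} H. Wang, \emph{A dimension estimate for polynomial growth holomorphic functions}, arXiv:2610.16174.

\end{thebibliography}

\end{document}
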